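\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qlb}{\overline{\Q}_\ell}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal densities for potential equivalence]
{Optimal densities for locally potentially equivalent Galois representations and reductions of abelian varieties}
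\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two semisimple $n$-dimensional $\ell$-adic Galois representations of a global field are potentially equivalent if they are so locally at a set of places of upper density greater than $1-1/n$. Nothing is assumed about the monodromy groups. Positive upper density is enough when one of the representations is strongly irreducible.

The constant $1-1/n$ is optimal over a given number field, unless the field is totally real and $n$ is odd. In that case the optimal constant is $1-1/(n-1)$, granting Leopoldt's conjecture. Over function fields we find the optimal constant for every $n$. It vanishes exactly when $n\le 7$.

As an application, abelian varieties of dimension $g$ over a number field are geometrically isogenous if their reductions are so at a set of places of upper density greater than $1-1/(2g)$. This is optimal for every $g$.
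\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g\ge1$ over a number field $K$, and write $G_K=\Gal(\bar K/K)$. At a finite place $v$ of good reduction we have an abelian variety $A_v$ over the residue field $k_v$. Its geometric isogeny class, that is, its isogeny class over $\bar k_v$, remembers the Frobenius eigenvalues on $V_\ell(A)$ only up to roots of unity. We ask how many of these classes are needed to recover the isogeny class of $A$ over $\bar K$.

Let $Z(A)$ be the centre of $\End(A_{\bar K})\otimes\Q$. Through its action on $Z(A)$, the group $G_K$ permutes the ring homomorphisms from $Z(A)$ to a fixed algebraically closed field of characteristic zero. Let $s(A)$ be the size of the largest orbit. Then $s(A)\le 2g$, and $s(A)=1$ exactly when the elements of $Z(A)$ are defined over $K$. The method behind our main result, Theorem \ref{main}, gives the following answer.

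\begin{theorem}\label{av}
Let $A$ and $B$ be non-zero abelian varieties over a number field $K$. Suppose that the set of places $v$ of good reduction at which $A_v$ is isogenous over $\bar k_v$ to an abelian subvariety of $B_v$ has upper density greater than $1-1/s(A)$. Then $A$ is isogenous over $\bar K$ to an abelian subvariety of $B$.
\end{theorem}

Here the upper density of a set $S$ of finite places is
\[
ud(S)=\limsup_{x\to\infty}\frac{\#\{v\in S : Nv\le x\}}{\#\{v : Nv\le x\}},\qquad Nv=\#k_v .
\]
Over function fields, where Chebotarev sets need not have a natural density, all densities and upper densities will be those of Dirichlet.

\begin{corollary}\label{avcor}
Let $A$ and $B$ be abelian varieties of dimension $g$ over a number field $K$, with geometrically isogenous reductions at a set of places $S$. Then $A$ and $B$ are isogenous over $\bar K$ in each of the following cases:
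\begin{enumerate}
\item $ud(S)>1-1/(2g)$;
\item $ud(S)>0$, and the elements of $Z(A)$ are defined over $K$.
\end{enumerate}
\end{corollary}

The first bound cannot be lowered in any dimension.

\begin{theorem}\label{avsharp}
For every $g\ge1$ there are a number field $K$ and abelian varieties $A,B$ of dimension $g$ over $K$, not isogenous over $\bar K$, whose reductions are geometrically isogenous at a set of places of density $1-1/(2g)$.
\end{theorem}

For an elliptic curve $A$ without complex multiplication, case (2) of the corollary is due to Kulkarni, Patankar and Rajan \cite{KPR}, who formulate it in terms of Frobenius fields. Patankar and Rajan \cite{PR2} obtain the same conclusion for abelian varieties without complex multiplication, assuming both that $A$ has connected monodromy and that all endomorphisms of $B$ are defined over $K$, and they ask about the general case. By the corollary, either assumption alone is enough, and complex multiplication may be allowed. Khare and Larsen \cite{KL} treat a related problem: they produce a non-zero homomorphism over $\bar K$ from non-zero homomorphisms over $\bar k_v$ at a set of places of upper density greater than $1-e^{-6g^2}/(g!)^{2g}$.

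\subsection{Potential equivalence of Galois representations}
Now let $K$ be a global field, and fix a prime $\ell$ different from its characteristic. By an \emph{$\ell$-adic representation} we mean a continuous semisimple representation $\rho:G_K\to GL_n(\Qlb)$ which is ramified at only finitely many places. Its \emph{monodromy group} $G_\rho$ is the Zariski closure of its image. The identity component $G_\rho^0$ is reductive.

Two representations are \emph{potentially equivalent} if they are isomorphic on an open subgroup of $G_K$. They are \emph{locally potentially equivalent at $v$} if they are isomorphic on an open subgroup of a decomposition group at $v$. A representation is \emph{strongly irreducible} if it is irreducible on every open subgroup.

The main theorem of \cite{KPR} passes from local potential equivalence at a set of positive upper density to potential equivalence, under three hypotheses: $n=2$, $G_{\rho_1}=GL_2$, and $\det\rho_1=\det\rho_2$. A much more general statement had been claimed in \cite{PR1}, but Serre found a counterexample, based on the normalizer of a maximal torus in $SL_2$ (see \cite{PR2}). Patankar and Rajan \cite{PR2} then described the possible counterexamples when $G_{\rho_1}$ is connected. In particular, they showed that positive upper density suffices if $G_{\rho_1}$ is connected and $\rho_1$ is irreducible. For arbitrary monodromy groups, potential equivalence is known when the set of places has upper density one \cite{PR1,DR}.

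For equality of traces, Rajan \cite{R} proved that upper density greater than $1-1/(2n^2)$ forces equivalence. Our main theorem is the counterpart of this for potential equivalence. Decompose the restriction of $\rho$ to $G_\rho^0$ into irreducible constituents, and collect together those that are conjugate under $G_\rho$. Let $r(\rho)$ be the largest number of constituents in one such collection, counted with multiplicity. Thus $1\le r(\rho)\le n$.

\begin{theorem}\label{main}
Let $\rho_1,\rho_2$ be $n$-dimensional $\ell$-adic representations of the absolute Galois group of a global field. If they are locally potentially equivalent at a set of places $S$ with
\[
ud(S)>1-\frac1{r(\rho_1)},
\]
then they are potentially equivalent. In particular this holds if
\begin{enumerate}
\item $ud(S)>1-1/n$; or
\item $ud(S)>0$ and $\rho_1$ is a direct sum of strongly irreducible representations, no two of which are potentially equivalent.
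\end{enumerate}
\end{theorem}

The condition on $\rho_1$ in (2) is a restatement of $r(\rho_1)=1$.

Let $\delta(K,n)$ be the least $\delta\ge0$ such that any two $n$-dimensional $\ell$-adic representations of $G_K$ which are locally potentially equivalent at a set of upper density greater than $\delta$ are potentially equivalent.

\begin{theorem}\label{nf}
Let $K$ be a number field and $n\ge2$.
\begin{enumerate}
\item If $n$ is even or $K$ is not totally real, then $\delta(K,n)=1-1/n$.
\item If $n$ is odd and $K$ is totally real, then $\delta(K,n)\ge 1-1/(n-1)$. Equality holds if Leopoldt's conjecture at $\ell$ is true for the Galois extensions of $K$ of degree $n$.
\item Let $\rho_1$ be an $\ell$-adic representation of $G_K$ with $r(\rho_1)>1$. Over some finite extension $K'$ of $K$ there is an $\ell$-adic representation $\rho_2$ which is not potentially equivalent to $\rho_1|_{G_{K'}}$, but is so locally at a set of places of positive density. If $G_{\rho_1}$ is connected and $K$ is not totally real, we may take $K'=K$ and the density equal to $1-1/r(\rho_1)$.
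\end{enumerate}
\end{theorem}

The equality in (2) is the only conditional assertion in our theorems. Remark \ref{leo} shows that the value of $\delta(K,n)$ in this case really depends on Leopoldt's conjecture.

The answer over function fields is different. Let $\cK$ consist of $1$, the prime powers, and the positive integers $k\not\equiv2\pmod4$ with exactly two prime divisors. Let $\kappa(n)$ be the largest element of $\cK$ not exceeding $\max(1,n/4)$.

\begin{theorem}\label{ff}
For every global function field $K$ and every $n\ge1$,
\[
\delta(K,n)=1-\frac1{\kappa(n)}.
\]
In particular, positive upper density suffices for all pairs of $n$-dimensional representations if and only if $n\le7$.
\end{theorem}

As in \cite{R,KPR,PR2}, we begin by passing to the connected components of the monodromy group. We then attach to each component an averaging operator on weights, and use convexity to find a large subgroup of components on which the two representations can be told apart.

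\section{Proof of Theorem \ref{main}}\label{sec:main}

Let $\rho_1,\rho_2$ be $\ell$-adic representations of $G_K$ on spaces $V_1,V_2$, for the moment of any dimensions. Let $G$ be the monodromy group of $\rho=\rho_1\oplus\rho_2$, and put $\Gamma=G/G^0$. The two representations are potentially equivalent if and only if $V_1\simeq V_2$ as $G^0$-modules.

\subsection{The Chebotarev theorem for algebraic groups}
We use the following result of Rajan \cite[Theorem 3]{R}, which rests on \cite[\S6]{S2}. Write $\sigma_v$ for a Frobenius element at $v$.

\begin{theorem}\label{cheb}
Let $X\subset G$ be Zariski closed and stable under conjugation. The set of unramified places $v$ with $\rho(\sigma_v)\in X$ has a density, equal to the proportion of the connected components of $G$ that lie in $X$.
\end{theorem}

\subsection{Components and weights}
Fix a maximal torus $T$ and a Borel subgroup $B_0\supset T$ of $G^0$. Each component $\gamma\in\Gamma$ contains an element normalizing $B_0$ and $T$, unique up to multiplication by $T$. So $\Gamma$ acts on $T$ and on $\Lambda=X^*(T)\otimes\R$, and it permutes the simple roots. If $V(\lambda)$ is the irreducible $G^0$-module of highest weight $\lambda$, its conjugate by $\gamma$ is $V(\gamma\lambda)$.

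For $\gamma\in\Gamma$ and $\lambda\in\Lambda$, let $p_\gamma\lambda$ be the average of the orbit of $\lambda$ under the cyclic group $\langle\gamma\rangle$, and let $\bar\lambda$ be the average of its orbit under $\Gamma$. Note that $\overline{p_\gamma\lambda}=\bar\lambda$. Let $W_i$ be the multiset of weights of $V_i$, which is $\Gamma$-stable. Images, inclusions and cardinalities of multisets always take account of multiplicities.

\begin{prop}\label{bound}
Let $S$ be a set of places such that, for $v\in S$, the representation $V_1$ embeds in $V_2$ on an open subgroup of a decomposition group at $v$. Then
\[
ud(S)\le\frac{\#\{\gamma\in\Gamma: p_\gamma W_1\subset p_\gamma W_2\}}{|\Gamma|}.
\]
\end{prop}

\begin{proof}
We first make the exponents uniform, as in \cite{PR1,PR2}. Both representations are defined over a finite extension $F$ of $\Q_\ell$. Since $F$ has finitely many extensions of each degree, the eigenvalues of all elements of $\rho(G_K)$ lie in a single finite extension of $F$. Let $m$ be the number of roots of unity in that extension. At an unramified $v\in S$, the eigenvalues of $\rho_1(\sigma_v)$ agree, up to roots of unity, with part of the list of eigenvalues of $\rho_2(\sigma_v)$. Hence $\rho(\sigma_v)$ lies in the closed, conjugation-stable set
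\[
X=\{x\in G:\ \det(t-x^m|V_1)\text{ divides }\det(t-x^m|V_2)\}.
\]
By Theorem \ref{cheb} it is enough to show that $p_\gamma W_1\subset p_\gamma W_2$ for each component $\gamma\subset X$.

Let $T_\gamma$ be the identity component of the fixed group of $\gamma$ in $T$, and let $y\in\gamma$ normalize $B_0$ and $T$. Some power of $y$ lies in $T$, and it commutes with $y$, so $y^c\in T_\gamma$ for some $c\ge1$. The group $T_\gamma$ is divisible and commutes with $y$. After multiplying $y$ by an element of $T_\gamma$, we may therefore assume that $y^c=1$.

For $x\in T_\gamma$ we have $yx\in X$ and $(yx)^{mc}=x^{mc}$. By divisibility, $\det(t-x|V_1)$ divides $\det(t-x|V_2)$ for all $x\in T_\gamma$. Choosing $x$ to separate the weights of $T_\gamma$ in $V_1\oplus V_2$, we see that $V_1$ embeds in $V_2$ as a $T_\gamma$-module. Finally, two characters of $T$ agree on $T_\gamma$ if and only if they pair equally with all $\gamma$-fixed cocharacters, that is, if and only if they have the same image under $p_\gamma$.
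\end{proof}

The next lemma replaces weights by highest weights.

\begin{lemma}\label{top}
Suppose that $\rho_1,\rho_2$ are not potentially equivalent, but are so locally at a set $S$ with $ud(S)>0$. Then there are disjoint $\Gamma$-stable multisets $P,Q$ of dominant weights, with $|P|=|Q|>0$, such that:
\begin{enumerate}
\item $\bigoplus_{\lambda\in P}V(\lambda)\subset V_1$ and $\bigoplus_{\lambda\in Q}V(\lambda)\subset V_2$;
\item $\bar\lambda$ is the same for all $\lambda\in P\cup Q$;
\item $ud(S)\le1-|U|/|\Gamma|$, where $U=\{\gamma\in\Gamma:p_\gamma P\ne p_\gamma Q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V_i=M\oplus M_i$ as $G^0$-modules, where $M_1$ and $M_2$ have no common constituent. Both are non-zero, as $\dim V_1=\dim V_2$. The multiset $W_i'$ of weights of $M_i$ is $\Gamma$-stable. By Proposition \ref{bound}, the proportion of $\gamma\in\Gamma$ satisfying
\begin{equation}\label{adm}
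p_\gamma W_1'=p_\gamma W_2'
\end{equation}
is at least $ud(S)$. In particular there is such a $\gamma$, so $W_1'$ and $W_2'$ have the same image under $\lambda\mapsto\bar\lambda$.

Let $h$ be the linear form on $\Lambda$ given by the sum of the positive coroots. It is $\Gamma$-invariant, so $h(\lambda)=h(\bar\lambda)$, and $h$ has the same maximum on $W_1'$ and $W_2'$. Choose $\lambda_0\in W_1'$ attaining it. Let $P\subset W_1'$ and $Q\subset W_2'$ consist of the weights $\lambda$ with $\bar\lambda=\bar\lambda_0$. These multisets are $\Gamma$-stable, have the same positive cardinality, and satisfy (2).

The form $h$ is positive on positive roots. So a weight of $M_i$ at which $h$ is maximal can occur in a constituent of $M_i$ only as its highest weight. This gives (1), and also the disjointness of $P$ and $Q$. Lastly, \eqref{adm} implies $p_\gamma P=p_\gamma Q$, which gives (3).
\end{proof}

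\subsection{A lemma on finite groups}
Keep $P,Q,U$ as in Lemma \ref{top}, and give $\Lambda$ any $\Gamma$-invariant inner product. Then $p_\gamma$ is the orthogonal projection onto the fixed space of $\gamma$. We write $\Gamma_\lambda$ for the stabilizer of $\lambda$.

\begin{lemma}\label{convex}
\begin{enumerate}
\item If $\mu$ has maximal length in $P\cup Q$, then $\Gamma_\mu\subset U$.
\item If $\lambda$ has maximal length in $P$, and occurs $m$ times in $P$, then $U$ contains a subgroup of index at most $m\,|\Gamma\lambda|$ in $\Gamma$.
\item If $H\subset U$ is a subgroup with $|U|<\frac32|H|$, then no other subgroup of order $|H|$ lies in $U$, and $H$ is normal in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Say $\mu\in P$, and let $\gamma\in\Gamma_\mu$. If $\gamma\notin U$, then $\mu=p_\gamma\nu$ for some $\nu\in Q$. As $\nu$ is no longer than $\mu$, this forces $\nu=\mu$, contrary to disjointness.

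(2) We may assume that $\Gamma_\lambda\not\subset U$. Let $P_\lambda$ and $Q_\lambda$ be the parts of $P$ and $Q$ on the hyperplane $\langle x,\lambda\rangle=\langle\lambda,\lambda\rangle$. They are stable under $\Gamma_\lambda$. By the Cauchy--Schwarz inequality, $P_\lambda$ consists of $m$ copies of $\lambda$.

Let $\gamma\in\Gamma_\lambda\setminus U$. Since $\langle p_\gamma x,\lambda\rangle=\langle x,\lambda\rangle$ for all $x$, we get
\[
p_\gamma Q_\lambda=p_\gamma P_\lambda=P_\lambda .
\]
Thus $|Q_\lambda|=m$. Moreover $\gamma$ fixes no element of $Q_\lambda$, because $\lambda\notin Q$. So for any $\nu\in Q_\lambda$, the group $\Gamma_\lambda\cap\Gamma_\nu$ lies in $U$. Its index in $\Gamma_\lambda$ is at most $m$.

(3) The union of two distinct subgroups of order $|H|$ has at least $\frac32|H|$ elements, and $U$ is stable under conjugation.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
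Suppose that $\rho_1$ and $\rho_2$ are not potentially equivalent. As $ud(S)>0$, Lemma \ref{top} applies. Take $\lambda$ and $m$ as in Lemma \ref{convex}(2). Each of the $|\Gamma\lambda|$ conjugates of $V(\lambda)$ occurs at least $m$ times in $V_1$. Since $G$ maps onto $G_{\rho_1}$ and $G^0$ onto $G_{\rho_1}^0$, we have $m\,|\Gamma\lambda|\le r(\rho_1)$. Hence
\[
ud(S)\le1-\frac{|U|}{|\Gamma|}\le1-\frac1{r(\rho_1)},
\]
contrary to the hypothesis. \qed

\section{Proof of Theorem \ref{nf}}

Serre's counterexample is extended in \cite{PR2} to algebraic groups built from a torus and an automorphism with finitely many fixed points, and to twists of their representations. We need to know over which number fields such groups occur.

\subsection{An arithmetic construction}

\begin{lemma}\label{twist}
Let $L/K$ be a cyclic extension of number fields of degree $k\ge2$, with $L$ not totally real. Suppose that $\rho_1$ is potentially equivalent to $\Ind_{G_L}^{G_K}\tau\oplus\rho'$, for $\ell$-adic representations $\tau\ne0$ of $G_L$ and $\rho'$ of $G_K$. Then there is an $\ell$-adic representation $\rho_2$ of $G_K$ which is not potentially equivalent to $\rho_1$, but is so locally at a set of places of density $1-1/k$.
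\end{lemma}

\begin{proof}
Let $\epsilon$ be a faithful character of $\Gal(L/K)$. Class field theory identifies $\Hom_{\rm cont}(G_L,\Q_\ell)\otimes\Qlb$, as a $\Gal(L/K)$-module, with the kernel of the map
\[
\Hom_{\Q_\ell}(L\otimes\Q_\ell,\Qlb)\longrightarrow\Hom(\cO_L^\times,\Qlb)
\]
dual to the $\ell$-adic logarithm. The multiplicity of $\epsilon$ in the source is $[K:\Q]$, by the normal basis theorem. By the unit theorem, its multiplicity in the target is the number of archimedean places of $K$ that split completely in $L$. This is less than $[K:\Q]$, since $L$ is not totally real.

So there is a non-zero continuous homomorphism $\varphi$ from $G_L$ to a finite extension of $\Q_\ell$ with
\[
\varphi(yxy^{-1})=\epsilon(y)\varphi(x)\qquad(x\in G_L,\ y\in G_K).
\]
It is unramified outside $\ell$. After scaling $\varphi$, the character $\chi=\exp\varphi$ is defined and has infinite order.

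Let $v\nmid\ell$ be unramified and not completely split in $L$. Such places have density $1-1/k$. Let $D\subset G_K$ be any decomposition group at $v$, let $y\in D$ be a Frobenius element, and let $d>1$ be the order of $\epsilon(y)$. Taking $x=y^d$ above gives $\varphi(y^d)=0$. Thus $\chi$ is trivial on $D\cap G_L$. By Mackey's formula, for every integer $a$ the representation
\[
\rho_2=\Ind_{G_L}^{G_K}(\tau\otimes\chi^a)\oplus\rho'
\]
is locally potentially equivalent to $\rho_1$ at $v$.

Choose $x\in G_L$ with $\chi(x)$ of infinite order, and an eigenvalue $\alpha$ of $\tau(x)$. If $\rho_2$ is potentially equivalent to $\rho_1$, then $\alpha\chi(x)^a$ is an eigenvalue of $\rho_1(x)$ up to a root of unity. This happens for only finitely many $a$.
\end{proof}

We also need a supply of extensions $L/K$. Given $k\ge2$, choose a prime $p\equiv1\pmod k$ unramified in $K$, with $p\equiv k+1\pmod{2k}$ if $k$ is even. Let $E\subset\Q(\zeta_p)$ be the subfield of degree $k$. It is imaginary when $k$ is even. Then $L=KE$ is cyclic of degree $k$ over $K$, and $L$ is not totally real if $k$ is even or $K$ is not totally real.

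\subsection{Proof of Theorem \ref{nf}}
(1) Take $L/K$ of degree $n$ as above, and apply Lemma \ref{twist} with $\tau=1$ and $\rho'=0$. This gives $\delta(K,n)\ge1-1/n$. Theorem \ref{main} gives the opposite inequality.

(2) The lower bound follows by adding the trivial character to both members of the example in dimension $n-1$. For the upper bound, suppose that $\rho_1,\rho_2$ are not potentially equivalent, but are so locally at a set of upper density greater than $1-1/(n-1)$. In the notation of Lemma \ref{top}, we have $|U|<|\Gamma|/(n-1)$.

Let $\mu$ have maximal length in $P\cup Q$, and put $H=\Gamma_\mu$. By Lemma \ref{convex}(1), $n-1<[\Gamma:H]\le|P|\le n$. So $H$ has index $n$, and
\[
|U|<\frac n{n-1}|H|\le\frac32|H| .
\]
By Lemma \ref{convex}(3), $H$ is normal. It defines a Galois extension $L/K$ of degree $n$, which is totally real because $n$ is odd.

The $n$ conjugates of $V(\mu)$ all occur in the same $V_i$. So $V(\mu)$ is a line occurring once in $V_i$, and $G_L$ acts on that line by a character $\chi$. Leopoldt's conjecture says that the only $\Z_\ell$-extension of $L$ is the cyclotomic one. Hence a power of $\chi$ factors through its Galois group, and is invariant under conjugation by $G_K$. By Zariski density, a non-zero multiple of $\mu$ is fixed by $\Gamma$. This contradicts $[\Gamma:H]=n$.

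(3) Suppose first that $G_{\rho_1}$ is connected and $K$ is not totally real. Then $\rho_1=\eta^{\oplus k}\oplus\rho'$, with $\eta$ irreducible and $k=r(\rho_1)$. For $L/K$ cyclic of degree $k$, the representation $\eta^{\oplus k}$ is potentially equivalent to $\Ind_{G_L}^{G_K}(\eta|_{G_L})$, and Lemma \ref{twist} applies.

In general, if some constituent of $\rho_1$ on $G^0_{\rho_1}$ is repeated, we reach the previous case after a finite extension of $K$. Otherwise some component $\gamma$ of $G_{\rho_1}$ moves a constituent. Choose $K'$, not totally real, so that the image of $G_{K'}$ in $G_{\rho_1}/G^0_{\rho_1}$ is $\langle\gamma\rangle$. One can adjoin $\sqrt{-p}$ to the fixed field of $\gamma$, for a large prime $p$. The sum of the $\langle\gamma\rangle$-conjugates of the constituent is a summand of $\rho_1|_{G_{K'}}$ induced from a non-trivial cyclic extension of $K'$. Lemma \ref{twist} applies again. \qed

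\begin{remark}\label{leo}
Let $K$ be totally real and $n$ an odd prime. Suppose that some cyclic extension $L/K$ of degree $n$ has more independent $\Z_\ell$-extensions than $K$, in violation of Leopoldt's conjecture. Then a faithful character of $\Gal(L/K)$ occurs in $\Hom_{\rm cont}(G_L,\Q_\ell)\otimes\Qlb$, and the proof of Lemma \ref{twist} gives $\delta(K,n)=1-1/n$. So the equality in Theorem \ref{nf}(2) implies a relative form of the conjecture. On the other hand, Brumer \cite{B} proved the conjecture for abelian extensions of $\Q$. Thus $\delta(\Q,n)=1-1/(n-1)$ holds unconditionally for odd primes $n$.
\end{remark}

\section{Proof of Theorem \ref{ff}}

In this section $K$ is a global function field and $\kappa=\kappa(n)$.

\subsection{The lower bound}
Let $k\in\cK$ with $k\ge2$. We construct two representations of dimension $4k$ which are not potentially equivalent, but are so locally at a set of density $1-1/k$. Taking $k=\kappa$ and adding trivial summands then gives $\delta(K,n)\ge1-1/\kappa$. There is nothing to prove if $\kappa=1$.

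We first choose $s,t\in\Z/k$ with $t\ne0$ and $t\neq\pm s$, such that every non-zero subgroup of $\Z/k$ contains $t-s$ or $t+s$. If $k$ is a power of the prime $p$, take $s=0$ and $t=k/p$. If $k$ has two prime divisors $p,q$, solve
\[
t-s=k/p,\qquad t+s=k/q .
\]
This is possible because either $k$ is odd, or $4\mid k$ and both right-hand sides are even. Here $t\neq0$, since $k/p$ and $k/q$ have different orders.

Let $L/K$ be the constant field extension of degree $k$, and identify its Galois group with $\Z/k$. Fix a place of $K$ that splits completely in $L$. Take an elliptic curve over $L$ whose $j$-invariant has a pole at exactly one of the $k$ places above it. Let $\tau_0$ be its two-dimensional representation over $\Qlb$, and let $\tau_i$ ($i\in\Z/k$) be the conjugates of $\tau_0$.

The curve has potentially multiplicative reduction at one of these $k$ places, and potentially good reduction at the others. So for each $i$ some element of an inertia group acts as a non-trivial unipotent in $\tau_i$, and trivially in all other $\tau_j$. The geometric monodromy group of $\tau_i$ is reductive \cite[3.4.1(iii)]{D}, and therefore contains $SL_2$. Taking normal closures of these unipotent elements, we see that the monodromy group of $\bigoplus_i\tau_i$ contains $SL_2^k$. Put
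\[
\rho_1=\Ind_{G_L}^{G_K}(\tau_0\otimes\tau_s),\qquad
\rho_2=\Ind_{G_L}^{G_K}(\tau_0\otimes\tau_t).
\]
On $G_L$ these become $\bigoplus_i\tau_i\otimes\tau_{i+s}$ and $\bigoplus_i\tau_i\otimes\tau_{i+t}$. The irreducible $SL_2^k$-module $\tau_0\otimes\tau_t$ does not occur in the first, so $\rho_1$ and $\rho_2$ are not potentially equivalent.

Let $v$ be a place of $K$ above which all $\tau_i$ are unramified. Let $D$ be a decomposition group at $v$, with image $C\subset\Z/k$. As $D$ is abelian modulo inertia, $\tau_{i+c}\simeq\tau_i$ on $D\cap G_L$ for all $c\in C$. If $C\ne0$, then $t\equiv\pm s\pmod C$, and so $\rho_1\simeq\rho_2$ on $D\cap G_L$. The places with $C\ne0$ have density $1-1/k$.

\subsection{The upper bound}
Suppose that $\rho_1,\rho_2$ have dimension $n$ and are not potentially equivalent, but are so locally at a set of upper density greater than $1-1/\kappa$. Take $P,Q,U$ from Lemma \ref{top}, so that $|U|<|\Gamma|/\kappa$, and put $e=|P|=|Q|$. We derive a contradiction in four steps.

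\subsubsection{The shape of the weights}
Write $\Lambda=\Lambda_0\oplus\bigoplus_i\R\omega_i$, where $\Lambda_0$ is spanned by the characters of $G^0$, and the $\omega_i$ are the fundamental weights, taken in the span of the roots. The group $\Gamma$ permutes the $\omega_i$.

It acts trivially on $\Lambda_0$. Indeed, a character of $G^0$ gives an $\ell$-adic character of a finite Galois extension of $K$. Some power of this factors through the Galois group of the constant field \cite[1.3.4]{D}, and so is invariant under conjugation by $G_K$. We choose an inner product for which the $\omega_i$ are orthonormal, and orthogonal to $\Lambda_0$.

By Lemma \ref{top}(2), all elements of $P\cup Q$ have the form
\[
z+\omega_{i_1}+\dots+\omega_{i_d}
\]
with the same $z\in\Lambda_0$, the same $d$, and the same number of indices in each $\Gamma$-orbit. Those of the form $z+d\omega_i$ lie in a single $\Gamma$-orbit, so one of $P,Q$ contains none of them. As $P$ and $Q$ are disjoint and non-empty, $d\ge2$.

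For $d\ge2$, the only irreducible modules of dimension at most $4$ have highest weights $z+2\omega_i$, $z+3\omega_i$ or $z+\omega_i+\omega_j$, where $i\neq j$ are nodes of type $A_1$. Apply this to a multiset $P$ or $Q$ which contains no weight $z+d\omega_i$. Lemma \ref{top}(1) gives
\begin{equation}\label{dims}
n\ge4e,\qquad\text{and}\qquad n\ge5e\ \text{ if }d\ge3 .
\end{equation}

\subsubsection{Numerical constraints}
Let $\mu$ be any element of maximal length in $P\cup Q$. Put $H=\Gamma_\mu$ and $k=[\Gamma:H]$. Since $H\subset U$,
\[
\kappa<k\le e\le n/4 .
\]
Hence neither $k$ nor $\kappa+1$ belongs to $\cK$. In particular $\kappa\ge5$.

For every positive integer $x$, the interval $[x,5x/4]$ meets $\cK$. For $x\le16$ this holds because only $6,10,14$ are missing from $\cK$ in that range. For $x\ge16$, use the numbers $c\,2^a$ with $4\le c\le7$ and $a\ge2$. Taking $x=\kappa+1$, we get $n/4<5(\kappa+1)/4$. Thus $n<5e$, and $d=2$ by \eqref{dims}. As $5(\kappa+1)/4\le3\kappa/2$, we also obtain
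\begin{equation}\label{threehalves}
e<\tfrac32\kappa<\tfrac32k,\qquad |U|<\frac k\kappa|H|<\tfrac32|H| .
\end{equation}
By Lemma \ref{convex}(3), $H$ is normal.

\subsubsection{Two graphs}
By symmetry we may assume that $\mu\in P$. Write $\mu=z+\omega_i+\omega_j$, and let $\Omega=\Gamma i\cup\Gamma j$. Regard a weight $z+\omega_a+\omega_b$ as an edge $\{a,b\}$, which is a loop if $a=b$. Then $P$ and $Q$ are graphs on $\Omega$ without a common edge, and all their edges join $\Gamma i$ to $\Gamma j$. Each vertex lies on an edge of $P$ and on an edge of $Q$.

We claim that $H$ acts trivially on $\Omega$. If $i=j$, this follows from normality. If $i\ne j$ there are no loops, since a loop would be longer than $\mu$. Then all edges have maximal length, and \eqref{threehalves} applies to each of them. So $P$ and $Q$ are single orbits without repetition, and the stabilizers of all edges have index $e$. By Lemma \ref{convex}, these stabilizers all equal $H$. If $y\in H$ moved a vertex $a$, every edge through $a$ would be $\{a,ya\}$, contrary to disjointness. This proves the claim.

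It follows that $U$ is a union of cosets of $H$, and so $U=H$ by \eqref{threehalves}. Put $\Delta=\Gamma/H$, a group of order $k$. Let $1\ne\gamma\in\Delta$ and $\{a,b\}\in P$. Since $p_\gamma P=p_\gamma Q$, some edge of $Q$ joins $\langle\gamma\rangle a$ to $\langle\gamma\rangle b$. Translating it, we find that
\begin{equation}\label{match}
\{a,ub\}\in Q\quad\text{for some }u\in\langle\gamma\rangle .
\end{equation}
Here $ua\ne a$, since otherwise this edge would be $u\{a,b\}\in P$. Therefore $\Delta$ acts freely on $\Omega$. By \eqref{match}, distinct subgroups of prime order in $\Delta$ give distinct neighbours $uj$ of $i$ in $Q$.

\subsubsection{Counting neighbours}
Suppose that $\Gamma i\ne\Gamma j$. The degree of $i$ in $Q$ is $e/k<2$. So $\Delta$ has only one subgroup of prime order, and $k$ is a prime power. This contradicts $k\notin\cK$.

Suppose that $\Gamma i=\Gamma j$. The degree of $i$ in $Q$, with loops counted twice, is $2e/k<3$. So $\Delta$ has at most two subgroups of prime order. As $k\notin\cK$, the integer $k$ has exactly two prime divisors and $k\equiv2\pmod4$. Hence $i$ carries no loop of $Q$, and it has exactly two neighbours $uj$ and $u'j$, with $u$ of order $2$ and $u'$ of odd order.

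Write $j=wi$ with $w\in\Delta$. The set
\[
\{uw,u'w\}=\{x\in\Delta:\{i,xi\}\in Q\}
\]
is stable under inversion and does not contain $1$. Its two elements are thus either mutually inverse or both of order $2$. In either case they have the same order, and hence the same sign as permutations of $\Delta$ by left translation. But $u'$ is even, whereas $u$ is a product of $k/2$ transpositions and is odd. This contradiction proves Theorem \ref{ff}. \qed

\section{Proof of Theorem \ref{av}}

We use the notation of Section \ref{sec:main}, with $V_1=V_\ell(A)\otimes\Qlb$ and $V_2=V_\ell(B)\otimes\Qlb$.

\subsection{Weights of the Tate module}
By Faltings \cite{F}, these representations are semisimple, and
\begin{equation}\label{faltings}
\Hom_{G^0}(V_1,V_2)=\Hom(A_{\bar K},B_{\bar K})\otimes\Qlb .
\end{equation}
The same holds with $B$ replaced by $A$. The isotypic components of the $G^0$-module $V_1$ thus correspond, compatibly with $G_K$, to the homomorphisms $Z(A)\to\Qlb$. So $|\Gamma\lambda|\le s(A)$ whenever $V(\lambda)$ occurs in $V_1$.

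We also use a theorem of Pink \cite[Theorem 5.10]{P}, applied to $A\times B$: the group $G^0$ is generated by the images of cocharacters whose weights on $V_1\oplus V_2$ lie in $\{0,1\}$. Khare and Larsen \cite{KL} use its consequence that the constituents are minuscule. We need a statement that also compares different constituents.

\begin{lemma}\label{vertex}
Every weight of $V_1\oplus V_2$ is a vertex of the convex hull of $W_1\cup W_2$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of cocharacters of $T$ with weights in $\{0,1\}$ on $V_1\oplus V_2$. Its rational span is stable under the Weyl group. It is therefore the sum of a central subspace and of the coroot spaces of some simple factors. These define a connected normal subgroup of $G^0$ containing the images of all conjugates of elements of $Y$. By Pink's theorem the subgroup is $G^0$, so $Y$ spans $X_*(T)\otimes\Q$. Thus the linear map $\lambda\mapsto(\langle\lambda,y\rangle)_{y\in Y}$ is injective on $\Lambda$. It sends each weight to a vertex of the cube $[0,1]^Y$.
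\end{proof}

\subsection{Proof of Theorem \ref{av}}
Suppose that no homomorphism $A_{\bar K}\to B_{\bar K}$ has finite kernel. Injectivity is a Zariski open condition on the space \eqref{faltings}, in which $\Hom(A_{\bar K},B_{\bar K})$ is Zariski dense. So $V_1$ does not embed in $V_2$ as a $G^0$-module. Choose $\lambda$ such that $V(\lambda)$ occurs more often in $V_1$ than in $V_2$.

If $\lambda$ is a weight of a constituent $V(\mu)$ of $V_1\oplus V_2$, it lies in the convex hull of the Weyl orbit of $\mu$. By Lemma \ref{vertex} it lies in the orbit itself, and so $\lambda=\mu$. Hence $\lambda$ occurs more often in $W_1$ than in $W_2$.

Let $\gamma\in\Gamma_\lambda$. For any weight $\nu$, the point $p_\gamma\nu$ is an average of weights, one of which is $\nu$. By Lemma \ref{vertex}, $p_\gamma\nu=\lambda$ if and only if $\nu=\lambda$. Therefore $\lambda$ occurs more often in $p_\gamma W_1$ than in $p_\gamma W_2$. By Proposition \ref{bound}, the set of places in the theorem has upper density at most
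\[
1-\frac1{|\Gamma\lambda|}\le1-\frac1{s(A)} .
\]
This proves Theorem \ref{av}, and with it Corollary \ref{avcor}. \qed

\section{Proof of Theorem \ref{avsharp}}

Put $n=2g$. Our examples have complex multiplication by cyclic fields of degree $n$. We must define them over a field whose Galois group acts on the CM field through a group of order $n$. All number fields are taken inside $\Qb$.

\subsection{A descent lemma}

\begin{lemma}\label{descent}
Let $E$ be a CM field, cyclic over $\Q$, such that the product of the ramification indices of the rational primes in $E$ is $[E:\Q]$. Let $\sigma\in G_\Q$ generate $\Gal(E/\Q)$ and act non-trivially on $\sqrt2$. For each CM type $\Theta$ of $E$, there is an abelian variety over a number field fixed by $\sigma$ which is of type $(E,\Theta)$ over $\Qb$.
\end{lemma}

\begin{proof}
We first recall from genus theory that $1-\sigma$ is surjective on the class group $\Cl(E)$. Let $E_1/E$ be the unramified abelian extension corresponding to its cokernel. Then $\Gal(E_1/\Q)$ is a central extension of a cyclic group, hence abelian. It is generated by the inertia groups, so its order is at most $[E:\Q]$. Thus $E_1=E$.

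Consider pairs $(A,\iota)$ over $\Qb$, where $\iota:\cO_E\to\End(A)$ is of type $\Theta$. Their isomorphism classes form a principal homogeneous space under $\Cl(E)$, an ideal $\mathfrak a$ acting by $A\mapsto\mathfrak a\otimes_{\cO_E}A$ (see \cite[\S7]{Sh}). As $E/\Q$ is abelian, the rule
\[
f(A,\iota)=({}^\sigma\!A,\ {}^\sigma\iota\circ\sigma^{-1})
\]
preserves the type. It satisfies $f(cx)=\sigma(c)f(x)$ for $c\in\Cl(E)$. Since $1-\sigma$ is surjective, $f$ has a fixed point $(A,\iota)$. So there is an isomorphism $u:{}^\sigma\!A\to A$ such that the map $\theta(x)=u(\sigma x)$ on $A(\Qb)$ satisfies $\theta\,\iota(a)=\iota(\sigma a)\,\theta$.

Let $M\supset E$ be a finite Galois extension of $\Q$ over which $A,\iota,u$ are defined, and let $N$ be the order of $\sigma$ on $M$. Then $\theta^N=\alpha\circ\sigma^N$, where
\[
\alpha=u\circ{}^\sigma u\circ\dots\circ{}^{\sigma^{N-1}}u
\]
is an automorphism of $A$. Both $\theta^N$ and $\sigma^N$ commute with $\iota(\cO_E)$ and with $\theta$, hence so does $\alpha$. It follows that $\alpha=\iota(a)$ for a unit $a$ fixed by $\sigma$. Thus $\alpha=\pm1$.

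Since $\sigma$ moves $\sqrt2$, it topologically generates the Galois group of the cyclotomic $\Z_2$-extension of $\Q$. Adjoining a high layer of that extension to $M$, we obtain a field $M'$ on which the order of $\sigma$ is divisible by $2N$. As $\alpha^2=1$, the map $u$ is a descent datum for the cyclic extension $M'/(M')^\sigma$. Weil's descent theorem \cite{W} gives the required model of $A$.
\end{proof}

\subsection{The choice of CM types}
A CM type in $\Z/n$ is a subset containing exactly one element of each pair $\{a,a+g\}$.

\begin{lemma}\label{types}
If $g\ge4$, there are CM types $\Theta,\Theta'\subset\Z/n$ which are not translates of each other, and which meet every coset of every non-zero subgroup in the same number of elements.
\end{lemma}

\begin{proof}
Define $f_0:\Z/n\to\Z$ by
\[
\sum_af_0(a)x^a=\prod_{p\mid n}(1-x^{n/p})\quad\text{in }\Z[x]/(x^n-1),
\]
the product being over primes. The sum of $f_0$ over any coset of a subgroup of prime order is zero, and hence so is its sum over any coset of a non-zero subgroup. In particular $f_0(a+g)=-f_0(a)$.

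The monomials in the expansion of the product are distinct. So $f_0$ takes the values $\pm1$ on $2^j$ pairs $\{a,a+g\}$ and vanishes elsewhere, where $j$ is the number of odd primes dividing $g$. As $g\ge4$ and $g\ge3^j$, there are $g-2^j\ge2$ remaining pairs. Let $f_1$ vanish on the support of $f_0$, and take opposite values $\pm1$ on each remaining pair. Let $\Theta$ and $\Theta'$ be the sets where $f_1+f_0$ and $f_1-f_0$, respectively, equal $1$. These are CM types whose indicator functions differ by $f_0$. This gives the assertion about cosets.

Put $\zeta=e^{2\pi i/n}$ and $\hat f=\sum_af(a)\zeta^a$. Then $\hat f_0\ne0$. Changing the sign of $f_1$ on a pair $\{a,a+g\}$ changes $\hat f_1$ by $\pm4\zeta^a$, and two different pairs give changes that are linearly independent over $\R$. So we can arrange that $\hat f_1$ is not orthogonal to $\hat f_0$ in the complex plane. Then $|\hat f_1+\hat f_0|\ne|\hat f_1-\hat f_0|$, and $\Theta'$ is not a translate of $\Theta$.
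\end{proof}

For $g\ge4$, let $E=E'$ be the subfield of degree $n$ of $\Q(\zeta_p)$, for a prime $p\equiv n+1\pmod{2n}$, and take $\Theta,\Theta'$ from Lemma \ref{types}. For $g\le3$, let $\Theta=\Theta'=\{0,\dots,g-1\}$, and take the following distinct fields $E,E'$:
\begin{itemize}
\item for $g=1$, the fields $\Q(\sqrt{-3})$ and $\Q(\sqrt{-7})$;
\item for $g=2$, the field $\Q(\zeta_5)$ and the quartic subfield of $\Q(\zeta_{13})$;
\item for $g=3$, the composita of $\Q(\sqrt{-3})$ with the cubic subfields of $\Q(\zeta_7)$ and $\Q(\zeta_{13})$.
\end{itemize}
In all cases $E$ and $E'$ are cyclic CM fields of degree $n$ satisfying the ramification hypothesis of Lemma \ref{descent}. They are built from cyclic fields of distinct odd prime conductors. So there is a $\sigma\in G_\Q$ which generates both Galois groups and moves $\sqrt2$. We identify both groups with $\Z/n$ by sending $\sigma$ to $1$.

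Let $D\subset\Z/n$ be a non-zero subgroup, and let $a,a'\in\Z/n$ be the restrictions to $E,E'$ of an element of $\Gal(EE'/\Q)$. Then
\begin{equation}\label{slopes}
|\Theta\cap(a+D)|=|\Theta'\cap(a'+D)| .
\end{equation}
For $g\ge4$ we have $a=a'$, and this is Lemma \ref{types}. If $g\in D$, both sides equal $|D|/2$. The only other case is $g=3$ and $D=\{0,2,4\}$. There $a\equiv a'\pmod2$, because both fields contain $\Q(\sqrt{-3})$.

\subsection{Proof of Theorem \ref{avsharp}}
By Lemma \ref{descent}, there are abelian varieties $A,B$ over a number field $K$ fixed by $\sigma$, of types $(E,\Theta)$ and $(E',\Theta')$ over $\Qb$. Enlarge $K$ by adjoining the fixed field of $\sigma$ in $EE'$. Then $KEE'/K$ is cyclic of degree $n$, generated by $\sigma$.

Let $v$ be a place of good reduction for $A$ and $B$, of degree one over a prime $p$ unramified in $EE'$. Such places have density one. Let $D\subset\Z/n$ be the decomposition group of $v$ in $KEE'/K$. It is also the decomposition group of $p$ in each of $E$ and $E'$.

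Extend $v$ to $\Qb$. Over a sufficiently large finite field, with $q$ elements, the Frobenius endomorphisms of $A_v$ and $B_v$ are Weil $q$-numbers $\pi\in E$ and $\pi'\in E'$. Their characteristic polynomials are $\prod_a(t-\sigma^a\pi)$ and $\prod_a(t-\sigma^a\pi')$. The formula of Shimura and Taniyama \cite[Lemme 5]{T} states that
\begin{equation}\label{ST}
\frac{\ord_v(\sigma^a\pi)}{\ord_v(q)}=\frac{|\Theta\cap(a+D)|}{|D|},
\end{equation}
and likewise for $\pi'$ and $\Theta'$.

Suppose that $D\ne0$. By \eqref{slopes} and \eqref{ST}, $\pi/\pi'$ is a unit at every place of $EE'$ above $p$. It is a unit at all other finite places, and all its complex absolute values are $1$. So it is a root of unity, and after enlarging $q$ we have $\pi=\pi'$. The two characteristic polynomials are now the same power of the minimal polynomial of $\pi$. By Tate's isogeny theorem (see \cite{T}), $A_v$ and $B_v$ are geometrically isogenous. The places with $D\ne0$ have density $1-1/n=1-1/(2g)$.

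It remains to show that $A$ and $B$ are not isogenous over $\Qb$. Suppose that they are, and take $v$ with $D=0$. For suitable $q$, the numbers $\pi$ and $\pi'$ are conjugate. If $g\ge4$, then \eqref{ST} makes $\Theta'$ a translate of $\Theta$, contrary to Lemma \ref{types}. If $g\le3$, no non-zero translation preserves $\Theta=\Theta'$, so \eqref{ST} shows that $\pi$ generates $E$ and $\pi'$ generates $E'$. Then $E=E'$, again a contradiction. \qed

\end{document}
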